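# Renormalisation Group Theory of Compact Polymers on the Square Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The accepted exponents of the two-flavour fully packed loop model on the square lattice, among them the compact polymer value $\gamma=117/112$, rest on an assumed relation between three elastic constants. We calculate the elastic constant in question from a two-loop renormalisation group expansion around the four-colouring point. For equal loop fugacities the Bethe ansatz result is recovered. For unequal fugacities the assumed relation fails *already at leading order*, and we obtain its replacement. A separate argument shows that it also fails along the line of interacting compact polymers. The new formula has no adjustable parameter. It reduces the largest discrepancy with the published transfer matrix values of the thermal exponent at unequal fugacities from $0.041$ to $0.005$. For compact polymers the expansion gives $\gamma\simeq1.044$, and it explains why $117/112$ is such a good approximation.

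## I. Introduction

Many two-dimensional critical systems can be written as gases of loops, and the loops can be viewed as the level lines of a Gaussian surface. The critical exponents then follow from the elastic constants of that surface. When there is only one such constant it is fixed by the loop fugacity. When there are several, some of them may depend on the details of the lattice model.

The two-flavour fully packed loop (FPL$^2$) model has two fugacities, $n_{\rm b}$ and $n_{\rm g}$, and three elastic constants. Jacobsen and Kondev [1] determined all three by requiring four vertex operators to be marginal. Two of these conditions express that the fugacities do not renormalise. The remaining one was an explicit assumption, and it is the source of the value $\gamma=117/112$ for compact polymers.

The model has since been solved by Bethe ansatz for $n_{\rm b}=n_{\rm g}$, confirming Ref. [1] on that line [2,3]. Elsewhere it appears not to be integrable. Jacobsen and Kondev later showed that a bending rigidity makes the third elastic constant non-universal, but they retained the original formula at zero rigidity [4]. As far as we know, that formula has been regarded as exact ever since (see, e.g., Ref. [3]).

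Here we calculate the third constant instead of assuming it. There are three main results.

*i*) Near $n_{\rm b}=n_{\rm g}=2$ the thermal exponent is, through second order, a universal function of the fugacities, given in Eq. (5). It disagrees with Ref. [1] at first order whenever $n_{\rm b}\ne n_{\rm g}$.

*ii*) The formula of Ref. [1] has a square-root singularity on the edges $n_{\rm b}=2$ and $n_{\rm g}=2$ which the true exponent does not have. It therefore fails on both coordinate lines through the compact polymer point.

*iii*) The deviations seen numerically on these edges, hitherto ascribed to logarithmic corrections, are quantitatively accounted for.

The derivation is field-theoretical. Its inputs are listed in Sec. III, and it is not a rigorous theorem about the lattice model. The analysis of the leading-order flow equations is rigorous. We do not obtain $\gamma$ in closed form.

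Section II recalls the model and states the main formula. The flow equations are constructed in Sec. III and solved in Secs. IV and V. Section VI treats the edges of the critical region. We compare with published numerical data in Sec. VII and conclude in Sec. VIII. The Appendix contains the proof of the bounds used in Sec. IV.

## II. Compact polymers and the loop model

In the FPL$^2$ model each bond of the square lattice is black or grey, and two bonds of each flavour meet at every site. A loop of flavour $i={\rm b},{\rm g}$ has weight $n_i=2\cos\pi e_i$, with $0\le e_i\le\frac12$. Compact polymers correspond to $(n_{\rm b},n_{\rm g})=(0,1)$, and the line $n_{\rm b}=0$ describes interacting compact polymers.

The height of Ref. [1] has one component for each flavour, with elastic constants $g_1=\frac\pi2(1-e_{\rm b})$ and $g_3=\frac\pi2(1-e_{\rm g})$. We take these over unchanged. The remaining component, $\varphi$, is the height of the underlying six-vertex configuration. Its elastic constant $g_2$ is equivalent to the thermal exponent $x_T=4g_2/\pi$. For any value of $g_2$ the one-string dimension is [1,4]

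$$
x_1=\frac{x_T}{4}+\sum_{i}\left[\frac{1-e_i}{8}-\frac{e_i^2}{2(1-e_i)}\right],\qquad \gamma=1-x_1 .\tag{1}
$$

For compact polymers this reads $\gamma=\frac{19}{16}-\frac14x_T$.

We shall use the combinations

$$
\bar e=\frac{e_{\rm b}+e_{\rm g}}2,\quad d=\frac{e_{\rm b}-e_{\rm g}}2,\quad
\epsilon^2=\frac{e_{\rm b}^2+e_{\rm g}^2}2,\quad \omega=\frac{e_{\rm b}^2-e_{\rm g}^2}2,\quad \Delta=\frac{\omega}{2\epsilon}.\tag{2}
$$

Note that $|\Delta|\le\epsilon/2$. The relation assumed in Ref. [1] is $1/g_2=1/g_1+1/g_3$, or

$$
x_T^{\rm JK}=1-\bar e-\frac{d^2}{1-\bar e}.\tag{3}
$$

It gives $x_T=4/7$ and $\gamma=117/112$ for compact polymers. The Bethe ansatz [2,3] gives

$$
x_T=1-e\qquad\text{for } e_{\rm b}=e_{\rm g}=e.\tag{4}
$$

Any smooth function that is symmetric in the two flavours and obeys Eq. (4) agrees with Eq. (3) to first order in $d$. The exact solution therefore does not test the coefficient of $d^2$.

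Our result is

$$
\boxed{\;x_T=1-\epsilon+\Delta^2\left[\frac{19/6-\pi}{\epsilon}-\Big(\frac{17}{5}-\pi\Big)\right]+O\!\Big(\frac{\Delta^4}{\epsilon^3}\Big)+O(\Delta^2\epsilon\ln\epsilon).\;}\tag{5}
$$

The first remainder is bounded explicitly, at leading order in $\epsilon$, in Sec. IV.

## III. Construction of the flow equations

Besides Eq. (4), we use the following standard inputs.

**(a)** At $(n_{\rm b},n_{\rm g})=(2,2)$ the model is the four-colouring model. Its continuum limit is the $SU(4)_1$ Wess–Zumino–Witten (WZW) model [5], perturbed by the isotropic, marginally irrelevant current–current interaction.

**(b)** The beta functions, and the couplings reached after a finite rescaling, are smooth in the fugacities. Near $n_i=2$ they are therefore smooth in $e_i^2$. This is the principle used by Nauenberg and Scalapino for the Potts model near $Q=4$, and by Cardy and Hamber for the O($n$) model near $n=2$ [6].

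**(c)** In a single dense loop gas, the two lowest non-trivial local fields that carry no strings and leave the loop weights unchanged have dimensions [7]

$$
x_{\cal E}=\frac{1+2e}{2(1-e)},\qquad x_{\cal M}=2+\frac{4e}{1-e}.\tag{6}
$$

At $e=0$, $\cal E$ is the trace of the $SU(2)_1$ WZW field and $\cal M$ is the current–current interaction.

### A. Marginal operators

Loop weights do not distinguish the two colourings of a loop. Changing them thus generates only singlets of $SU(2)_{\rm b}\times SU(2)_{\rm g}\times U(1)$.

The relevant WZW fields, of dimensions $3/4$ and $1$, are excluded by lattice symmetry. Indeed, a quarter turn about a site multiplies the columnar order parameter of each colour, and hence the WZW field, by $i$. The two relevant fields acquire the factors $\pm i$ and $-1$.

The marginal fields are the products $J^a\bar J^b$. Split the fifteen currents into blocks ${\rm b},{\rm g},0,\times$ of dimensions $3,3,1,8$, the first three being the unbroken subalgebras. Each of these three contributes one singlet, with couplings $u_{\rm b},u_{\rm g},u_0$. The last block contributes two conjugate singlets, whose coefficients can be made equal by a shift of $\varphi$. We call their common coupling $y$. It multiplies

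$$
{\cal O}_\times\propto{\cal E}_{\rm b}\,{\cal E}_{\rm g}\cos\pi\varphi,\qquad
x_\times=x_{\cal E}(e_{\rm b})+x_{\cal E}(e_{\rm g})+\frac1{x_T}.\tag{7}
$$

For $y=0$ the theory is a product of two loop gases and a free boson. This product exists for all fugacities and all values of $x_T$. A similar factorisation has been discussed for the honeycomb lattice [8].

### B. Flow at the four-colouring point

The beta function of an anisotropic current interaction was computed by Gerganov, LeClair and Moriconi [9]. We need their Eq. (17) only through two loops, well below the order at which its all-order form breaks down [10]. At level one, for couplings that are constant on blocks, it reads

$$
u_A'=-\sum_{B,C}N_A^{BC}\left(u_Bu_C+u_Au_B^2\right)+O(u^4).\tag{8}
$$

The prime denotes $d/d\ell$, where $\ell$ is the logarithm of the length scale. The number $N_A^{BC}$ is the sum of the squared structure constants $f_{abc}^2$ over $b\in B$ and $c\in C$, for fixed $a\in A$. It is normalised so that $\sum_{B,C}N_A^{BC}$ is the dual Coxeter number, here $4$.

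The $su(2)$ subalgebras give $N_i^{ii}=2$. The sum rule then gives $N_i^{\times\times}=2$ and $N_0^{\times\times}=4$. Antisymmetry of $f_{abc}$ gives $N_\times^{i\times}=N_\times^{\times i}=\frac34$ and $N_\times^{0\times}=N_\times^{\times0}=\frac12$. Hence

$$
\begin{aligned}
u_i'&=-2(u_i^2+y^2)(1+u_i),\qquad u_0'=-4y^2(1+u_0),\\
y'&=-y\Big[\textstyle\sum_i\big(\frac32u_i+\frac34u_i^2\big)+u_0+\frac12u_0^2+2y^2\Big].
\end{aligned}\tag{9}
$$

At $y=0$ the square bracket must equal $x_\times-2$. Comparison with Eq. (7) gives $1/x_T=1+u_0+\frac12u_0^2$. We therefore change variables to

$$
v=u_0-\tfrac12u_0^2,\qquad a_i=u_i-\tfrac12u_i^2,
$$

so that $x_T=1-v(\infty)$ to the order considered.

### C. Flow for general fugacities

We count $e_i$ as being of the same order as the couplings. By input (b) it enters only through $e_i^2$. The equations are invariant under $y\to-y$, and they decouple at $y=0$. Through cubic order the only possible new terms are therefore

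$$
c_1e_i^2+c_2e_i^2a_i\ \text{ in } a_i',\qquad c_3(e_{\rm b}^2+e_{\rm g}^2)\,y\ \text{ in } y'.
$$

A shift of $a_i$ by a multiple of $e_i^2$ sets $c_2=c_1$. The stable fixed point is then $a_i=e_i\sqrt{c_1/2}$, with slope $-4a_i(1+a_i)$. This slope must equal $2-x_{\cal M}$, which gives $c_1=2$. The term of order $e_i^2$ in $x_{\cal M}$ then comes out correctly. Finally, Eq. (7) gives $c_3=0$. We arrive at

$$
\begin{aligned}
a_i'&=2(e_i^2-a_i^2)(1+a_i)-2y^2,\\
v'&=-4y^2,\\
y'&=-y\Big[\textstyle\frac32\sum_i(a_i+a_i^2)+v+v^2+2y^2\Big].
\end{aligned}\tag{10}
$$

The fixed points $a_i=e_i$, $y=0$ form a *line* parametrised by $v$. No marginality condition selects a point on it. The value of $x_T$ is decided by where the flow starts.

### D. Matching to the lattice

Write $S=\frac12(a_{\rm b}+a_{\rm g})$ and $D=\frac12(a_{\rm b}-a_{\rm g})$. At leading order Eq. (10) becomes

$$
S'=2(\epsilon^2-S^2-D^2-y^2),\quad D'=2\omega-4SD,\quad v'=-4y^2,\quad y'=-(3S+v)y.\tag{11}
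$$

For $\epsilon=0$ the lattice model lies on the $SU(4)$ ray $S=v=y=1/(4\ell)$, $D=0$. The marginal coupling cannot vanish accidentally, since that would give $x_T=1-O(\epsilon^2)$, contrary to Eq. (4).

We linearise around this ray, as is commonly done for multi-coupling Gross–Neveu models [11]. This gives $\ell D'=-D$ and

$$
\ell\frac{d}{d\ell}\begin{pmatrix}\delta S\\ \delta v\\ \delta y\end{pmatrix}
=\begin{pmatrix}-1&0&-1\\0&0&-2\\-\frac34&-\frac14&-1\end{pmatrix}
\begin{pmatrix}\delta S\\ \delta v\\ \delta y\end{pmatrix}.\tag{12}
$$

Deviations thus behave as $\ell^p$ with $p=-2,-1,-\frac12,\frac12$. The first of these is a shift of $\ell$ and does not affect the end point.

Now let $\epsilon$ be small, and fix a large $\ell_0$ independent of $\epsilon$. By input (b), the amplitudes of these modes at $\ell_0$ are $O(\epsilon^2)$. The flow leaves the ray at $\ell\sim1/\epsilon$, where the couplings are of order $\epsilon$. By then the modes have size $\epsilon^{2-p}\le\epsilon^{3/2}$, which is negligible in comparison. *The lattice details therefore drop out*, and the flow follows the solution of Eq. (11) with

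$$
a_{\rm b},\,a_{\rm g},\,v,\,y=\frac1{4\ell}+O(\ell)\qquad(\ell\to0).\tag{13}
$$

## IV. Thermal dimension at leading order

Let $\Phi(e_{\rm b},e_{\rm g})$ be the limit of $v$ on this solution. By scaling, $\Phi$ is homogeneous of degree one, and $x_T=1-\Phi$ at leading order.

For equal fugacities the solution is

$$
S=v=e\coth4e\ell,\qquad y=e/\sinh4e\ell,\qquad D=0.
$$

Thus $\Phi=e$, in agreement with Eq. (4). For unequal fugacities we prove the following in the Appendix.

**Proposition.** *Let $e_{\rm b}>e_{\rm g}\ge0$ and $r=\bar e/\epsilon$. Equations (11) and (13) have a unique solution. It exists for all $\ell>0$, and $(a_{\rm b},a_{\rm g},v,y)\to(e_{\rm b},e_{\rm g},\Phi,0)$ as $\ell\to\infty$. Moreover $\bar e<\Phi<\epsilon$, and*

$$
\Big(\frac{19}6-\pi\Big)\frac{\Delta^2}{\epsilon}\;\le\;\epsilon-\Phi\;\le\;\frac{8}{(3+5r)\,r^{9/2}}\Big(\frac{19}6-\pi\Big)\frac{\Delta^2}{\epsilon}.\tag{14}
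$$

Equation (3) would require $\Phi=\bar e$. The Proposition excludes this for *every* unequal pair of fugacities.

Since $r\ge2^{-1/2}$ and $\Delta\le\epsilon/2$, Eq. (14) implies

$$
0.963\,\epsilon<\Phi\le\epsilon .
$$

The exponent is thus governed, to within four per cent, by the *root mean square* of $e_{\rm b}$ and $e_{\rm g}$, and not by their mean. On the edge $n_{\rm b}=2$, for instance, $\Phi/e_{\rm g}$ lies between $0.68$ and $0.71$, whereas Eq. (3) gives $1/2$.

As $d\to0$ the two bounds in Eq. (14) merge, and

$$
\Phi=\bar e+\Big(\pi-\frac83\Big)\frac{d^2}{\bar e}+O(d^4/\bar e^{\,3}).\tag{15}
$$

## V. Thermal dimension at second order

### A. Universality

We first check that the term of order $\epsilon^2$ is also independent of lattice details. Set $P=S-v$ and $Q=S^2-\epsilon^2$.

The modes $p=\pm\frac12$ are even under exchange of flavours. Their amplitudes therefore have the form $c_\pm\epsilon^2+O(\epsilon^4)$, with constants $c_\pm$ that can be determined at equal fugacities. There Eq. (11) linearises to

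$$
4Q\,\partial_S^2P+4S\,\partial_SP-P=0,
$$

with solutions $(S\pm\epsilon)^{1/2}$. The two modes are the combinations that are regular in $\epsilon^2$ at large $S$:

$$
\sqrt{S+\epsilon}+\sqrt{S-\epsilon},\qquad \epsilon^{-1}\big(\sqrt{S+\epsilon}-\sqrt{S-\epsilon}\big).
$$

Neither vanishes at the fixed point $S=\epsilon$. They would add terms $\epsilon^{5/2}$ and $\epsilon^{3/2}$ to $x_T$. Equation (4) contains no such terms, so $c_\pm=0$. The remaining $O(\epsilon^4)$ amplitudes contribute $O(\epsilon^{7/2})$.

The mode $p=-1$ has amplitude $O(\omega)$ and contributes $O(\epsilon^3)$. So do the three-loop terms, possibly with a logarithm, because a source $\omega S^2$ in $D'$ resonates with that mode.

The total error of Eq. (10) is thus $O(\epsilon^3\ln\epsilon)$. It is even in $\omega$ and, as we shall now see, it vanishes for $\omega=0$. This gives the last remainder in Eq. (5).

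### B. Equal fugacities

Define

$$
\begin{aligned}
&Y=y^2,\qquad R=Q(1+S)-Y,\qquad W=2S+3S^2-\epsilon^2,\\
&\sigma=-2D^2(1+S)+2D(\omega-2SD).
\end{aligned}
$$

To two-loop accuracy Eq. (10) is equivalent to

$$
\begin{aligned}
S'&=-4Y-2R+\sigma,\\
P'&=-2R+\sigma,\\
R'&=W(\sigma-2R)-2Y(1+2S)P-4YR+6YD^2+2YP^2,\\
D'&=2(\omega-2SD)(1+S)-2D(Q+D^2).
\end{aligned}\tag{16}
$$

For $\omega=0$ the curve $D=P=R=0$ is invariant. It contains the $SU(4)$ ray when $\epsilon=0$, and it ends at $v=S=\epsilon$. Equation (4) is therefore reproduced at order $\epsilon^2$ as well. This is a non-trivial check, since no coefficient in Eq. (10) was taken from the Bethe ansatz.

### C. Unequal fugacities

We now work to order $\omega^2$, so that $D=O(\omega)$ and $P,R=O(\omega^2)$. We may use $S$ as the flow parameter, with $S'=-4Y$ and $Y=Q(1+S)$. Each formula below is accurate through first relative order in $S$ and $\epsilon$.

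The last line of Eq. (16) becomes $-4Q\,\partial_SD=2\omega-4SD-2QD$. Its solution without the $p=-1$ mode is

$$
D=D_0\big(1-\tfrac12\sqrt Q\big),\qquad D_0=\frac{\Delta}{\epsilon}\big(S-\sqrt Q\big).\tag{17}
$$

At large $S$ this behaves as $\omega/(4S)-\omega/8$, which is regular in the fugacities as it must be. Using $\omega-2SD_0=2\sqrt Q\,D_0$, we find

$$
\sigma=-2D_0^2\big(1+S-3\sqrt Q\big).\tag{18}
$$

Next we look for a combination $G=\alpha P+\beta R$ whose derivative contains only the source terms. By Eq. (16) this requires

$$
\partial_S\alpha=-\tfrac12(1+2S)\beta,\qquad \partial_S\beta+\beta=-\frac{\alpha+\beta W}{2Y}.\tag{19}
$$

With $\alpha_0=[(S+\epsilon)/2\epsilon]^{1/2}$, the solution that is regular at $S=\epsilon$ is

$$
\alpha=\alpha_0\Big[1+\frac{S-\epsilon}{4}\Big],\qquad
\beta=-\frac{\alpha_0}{S+\epsilon}\Big[1+\frac{\epsilon-5S}{4}\Big].\tag{20}
$$

This is verified by substitution, using

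$$
\frac{\alpha+\beta W}{4Y}=-\frac{\alpha_0}{4(S+\epsilon)^2}\Big[1+\frac{3(\epsilon-S)}4\Big].\tag{21}
$$

Then $G'=\sigma(\alpha+\beta W)+6\beta YD^2$.

At the start of the flow, $G$ is of the order of the errors estimated in Sec. V A. At the fixed point we have

$$
S=\bar e=\epsilon-\frac{\Delta^2}{2\epsilon},\qquad R=-\Delta^2(1+\epsilon),\qquad \alpha=1,\qquad \beta=-\frac{1-\epsilon}{2\epsilon},
$$

so that $G=\epsilon-v(\infty)$. Integrating $G'$ with the help of Eqs. (17)–(21) gives

$$
\epsilon-v(\infty)=\int_\epsilon^\infty dS\,\frac{\alpha_0D_0^2}{2(S+\epsilon)^2}\Big[1-\frac{11}4S-\frac94\epsilon-3\sqrt Q\Big].\tag{22}
$$

Substitute $S=\frac\epsilon2(z^2+z^{-2})$, for which $D_0=\Delta z^2$. This yields

$$
\epsilon-v(\infty)=\frac{\Delta^2}{\epsilon}\Big[I_2-\epsilon\Big(\frac{23}8I_1+\frac94I_2-\frac18I_3\Big)\Big],\qquad
I_k=\int_0^1\frac{z^{2k}(1-z^2)}{(1+z^2)^2}\,dz.\tag{23}
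$$

The integrals are elementary:

$$
I_1=\frac\pi2-\frac32,\qquad I_2=\frac{19}6-\pi,\qquad I_3=\frac{3\pi}2-\frac{47}{10}.
$$

The round bracket in Eq. (23) equals $\frac{17}5-\pi$, which establishes Eq. (5). The leading term agrees with the Proposition.

## VI. Edges of the critical region

The failure of Eq. (3) is not confined to the vicinity of the four-colouring point. Fix any $n_{\rm g}<2$ and let $n_{\rm b}\to2$. We assume, as in Ref. [1] and in accordance with the data there, that the edge is critical with $x_T<1$.

By Eqs. (6) and (7), both ${\cal O}_\times$ and ${\cal M}_{\rm g}$ are then strictly irrelevant. Only $a_{\rm b}$ and $v$ remain nearly marginal. When the irrelevant couplings vanish the theory is a product, and $v$ does not flow at all.

Every term in $v'$ therefore contains an irrelevant coupling. The integral $\int v'\,d\ell$ converges exponentially, uniformly as $e_{\rm b}\to0$.

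Now differentiate this integral with respect to $e_{\rm b}^2$. At large $\ell$ the derivative $\dot a$ of $a_{\rm b}$ obeys $\dot a'\simeq2-4a_{\rm b}\dot a$ with $a_{\rm b}>0$, so it grows at most linearly in $\ell$. The differentiated integral thus converges as well, and

$$
x_T(n_{\rm b},n_{\rm g})=x_T(2,n_{\rm g})+O(e_{\rm b}^2).\tag{24}
$$

In contrast, Eq. (3) contains a term *linear* in $e_{\rm b}\simeq\sqrt{2-n_{\rm b}}/\pi$. On the line $n_{\rm g}=1$ its coefficient is $-8/25$.

Exchanging the flavours and using Eq. (1), we obtain for interacting compact polymers

$$
\gamma(n_{\rm g})=\gamma(2)+\tfrac18\,e_{\rm g}+O(e_{\rm g}^2).\tag{25}
$$

The coefficient $1/8$ involves no expansion in $e_{\rm b}$. It replaces the value $13/72$ that follows from Eq. (3).

Equation (3) thus fails on both lines $n_{\rm g}=1$ and $n_{\rm b}=0$. If $x_T$ is analytic along these lines, as expected inside a critical phase, Eq. (3) can hold on them only at isolated points.

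## VII. Comparison with numerical results

Table I lists all the points with unequal fugacities for which Ref. [1] gives transfer matrix values of $x_T$. We have made no new numerical calculations.

| $(n_{\rm b},n_{\rm g})$ | Transfer matrix [1] | Eq. (5) | Eq. (3) |
|---|---|---|---|
| (0.5, 0) | 0.5366 | 0.5381 | 0.5372 |
| (1, 0) | 0.5708 | 0.5738 | 0.5714 |
| (1, 0.5) | 0.6199 | 0.6207 | 0.6206 |
| (1.5, 0) | 0.6054 | 0.6077 | 0.6063 |
| (1.5, 0.5) | 0.6585 | 0.6601 | 0.6619 |
| (1.5, 1) | 0.7130 | 0.7132 | 0.7146 |
| (2, 0) | 0.6356 | 0.6406 | 0.6667 |
| (2, 0.5) | 0.6945 | 0.6995 | 0.7345 |
| (2, 1) | 0.7588 | 0.7622 | 0.8000 |
| (2, 1.5) | 0.8337 | 0.8366 | 0.8702 |

*Table I. The thermal dimension $x_T$, which is symmetric in the two fugacities. The numerical values are the extrapolations in Table II of Ref. [1]. For the point (1, 0), Ref. [12] found $0.573(1)$.*

In the first six rows the two formulae differ by at most $0.0024$, and the data do not discriminate reliably between them. Equation (3) is closer in the first four rows and Eq. (5) in the next two.

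The last four rows are decisive. There Eq. (3) misses the data by $0.031$ to $0.041$, and Eq. (5) by $0.003$ to $0.005$.

In Ref. [1] this discrepancy was attributed to logarithmic corrections. Such corrections do affect the black string dimensions at $n_{\rm b}=2$. The thermal operator, however, is a pure vortex of $\varphi$. By Sec. VI it decouples from the marginal interaction, so it has no $1/\ln L$ correction at system size $L$ when $n_{\rm g}<2$.

Equation (24) is also visible in the data. Along $n_{\rm g}=1$, as $n_{\rm b}$ increases from $0$ to $2$ in steps of $\frac12$, the measured $x_T$ increases by

$$
0.049,\quad0.047,\quad0.046,\quad0.046 .
$$

Equation (3) predicts $0.049$, $0.046$, $0.048$ and $0.085$.

## VIII. Discussion

### A. Compact polymers

At the compact polymer point $\epsilon^2=13/72$, and Eqs. (1) and (5) give

$$
x_T\simeq0.574,\qquad\gamma\simeq1.0441 .\tag{26}
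$$

The parameter $\epsilon\simeq0.42$ is not small. Taking $\Delta^2\epsilon$ as the size of the omitted terms suggests an uncertainty of about $0.0007$ in $\gamma$. This is an estimate and not a bound. The transfer matrix value is $\gamma=1.0444(1)$ [12], while $117/112=1.04464\ldots$

We therefore cannot exclude that $\gamma=117/112$ holds by accident at this one point. What we have shown is that the relation from which this value was obtained is incorrect.

Its numerical success is easily understood. To order $d^2$, Eq. (5) reads

$$
x_T\simeq1-\bar e-d^2\Big[\frac{\pi-8/3}{\bar e}+\frac{17}5-\pi\Big].\tag{27}
$$

In Eq. (3) the square bracket is replaced by $1/(1-\bar e)$. These two functions differ greatly at small $\bar e$, but they *cross* at $\bar e\simeq0.36$. Compact polymers lie close by, at $\bar e=5/12$, and have the small value $d^2=1/144$.

### B. Other exponents and related models

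The central charge of Ref. [1] does not involve $g_2$ and is unaffected. The same is true of the string dimensions with an even number of strings of each flavour, and hence of $\nu=1/2$.

The dimensions with an odd number of strings of each flavour all contain the term $x_T/4$. They are corrected by inserting Eq. (5) in place of Eq. (3).

The sharpest test is offered by the dimer loop model [13], $(n_{\rm b},n_{\rm g})=(2,1)$, which has positive local weights. We predict that the stiffness of its six-vertex height corresponds to $x_T\simeq0.76$ and not to $4/5$.

### C. The loop ansatz

The marginality conditions that protect the two fugacities are built into Eq. (10) through the fixed points $a_i=e_i$. The additional condition of Ref. [1] has no counterpart there. The nearly marginal operator that actually couples the three heights is ${\cal O}_\times$. It is irrelevant for $\epsilon>0$, and it renormalises $g_2$ by a finite amount before dying out.

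The non-universality of $g_2$ found in Ref. [4] in the presence of bending rigidity is thus the generic situation, and zero rigidity is no exception. A closed form for $g_2$ exists at equal fugacities because the model is integrable there. The first two orders of the expansion are universal for a different reason, namely the slow approach to the $SU(4)$ point.

## Appendix: Proof of the Proposition

### 1. Local solution

Write each of $a_{\rm b},a_{\rm g},v,y$ as $1/(4\ell)$ plus a component of a vector $\xi$. Equation (11) takes the form

$$
\ell\,\xi'=M\xi+O(\ell)+\ell\,O(\xi^2),
$$

where $M$ has the eigenvalues $-2,-1,\pm\frac12$ found in Sec. III D. None of them is a positive integer. By the Briot–Bouquet theorem there is a unique solution that is holomorphic and vanishes at $\ell=0$. It is odd in $\ell$. Since all eigenvalues are less than one, it is also the only solution with $\xi=O(\ell)$. In particular $D=\omega\ell+O(\ell^3)$.

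### 2. Sign inequalities

For $\eta\in\{\bar e,\epsilon\}$ define

$$
X_\eta=(\eta^2+y^2)^{1/2},\qquad s=S-X_\eta,\qquad\tau=v-X_\eta .
$$

Dropping the subscript, Eq. (11) gives

$$
\tau'=\frac{y^2}{X}(3s+\tau),\qquad
s'=2(\epsilon^2-\eta^2-D^2)-4Xs-2s^2+\tau',\qquad X'=-4y^2-\tau'.\tag{A1}
$$

Note that $y$ stays positive. So does $D$, because $D'=2\omega>0$ whenever $D=0$.

*Case $\eta=\epsilon$.* For small $\ell$, Eq. (A1) gives $s\simeq-\frac{22}{35}\omega^2\ell^3$ and $\tau\simeq-\frac6{35}\omega^2\ell^3$. As long as both are negative, $\tau$ decreases. At a first zero of $s$ we would have $s'=-2D^2+\tau'<0$, which is impossible. Hence $s$, $\tau$ and $\tau'$ remain negative.

*Case $\eta=\bar e$.* Here $\epsilon^2-\eta^2=d^2$, and $s\simeq\tau\simeq2d^2\ell$ for small $\ell$. We claim that $s>0$, $\tau>0$ and $D<d$ persist. While they hold, $\tau$ increases. At a first zero of $s$ we would have $s'\ge\tau'>0$. At a first point with $D=d$ we would have $D'=4d(\bar e-S)<0$. Both are impossible.

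Altogether,

$$
X_{\bar e}<S<X_\epsilon,\qquad X_{\bar e}<v<X_\epsilon,\qquad0<D<d.\tag{A2}
$$

It follows that the solution is global and that $y$ decays exponentially. Consequently $v$ has a limit $\Phi$. The strict monotonicity of $\tau$ in the two cases gives $\bar e<\Phi<\epsilon$. Each $a_i$ tends to $\pm e_i$, and $S>\bar e$ selects the positive signs.

### 3. Bounds on $D$

Let $\delta_\eta=\omega/[2(X_\eta+y)]$. Direct differentiation gives

$$
(\delta_\eta-D)'+4S(\delta_\eta-D)=\delta_\eta\Big[4s+\frac{y}{X_\eta}(3s+\tau)\Big].
$$

The integrating factor behaves as $\ell$ near zero, and $\delta_\eta-D\to0$ there. Hence $\delta_\eta-D$ has the sign of $s$ and $\tau$:

$$
\delta_\epsilon<D<\delta_{\bar e}.\tag{A3}
$$

### 4. An exact identity

Define

$$
A_\eta=\frac{X_\eta-\eta}{\sqrt{2\eta(X_\eta+\eta)}},\qquad B_\eta=\sqrt{\frac{X_\eta+\eta}{2\eta}} .
$$

From now on $s$, $\tau$, $A$ and $B$ refer to $\eta=\epsilon$. Differentiate $As+B\tau$ using Eq. (A1). The terms linear in $s$ and $\tau$ cancel, leaving

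$$
(As+B\tau)'=-2A(s^2+D^2)-\tau'\,(s\,\partial_XA+\tau\,\partial_XB).
$$

The function $As+B\tau$ vanishes at $\ell=0$ and tends to $\Phi-\epsilon$ at infinity. With $t=\epsilon-\Phi$ we obtain

$$
t=\int_0^\infty2A(s^2+D^2)\,d\ell+\int_0^\infty|\tau'|\,\big(|s|\,\partial_XA+|\tau|\,\partial_XB\big)\,d\ell.\tag{A4}
$$

Here $0<\partial_XA\le1/(2\epsilon)$ and $0<\partial_XB\le1/(4\epsilon)$.

We also need the integral

$$
K(\eta)=\int_0^\infty\frac{A_\eta\delta_\eta^2}{2yX_\eta}\,dy=\frac{\omega^2}{4\eta^3}\,I_2,\tag{A5}
$$

which follows from the substitution $y=\frac\eta2(z^{-2}-z^2)$. Thus $K(\epsilon)=I_2\Delta^2/\epsilon$ and $K(\bar e)=K(\epsilon)/r^3$.

### 5. Lower bound

All terms in Eq. (A4) are positive. We have $d\ell=|dy|/[y(3S+v)]$, with $3S+v<4X_\epsilon$ by Eq. (A2), and $D>\delta_\epsilon$ by Eq. (A3). Therefore $t\ge K(\epsilon)$.

### 6. Upper bound

By Eq. (A2), and since $\omega=2\bar e d$,

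$$
|s|\le X_\epsilon-X_{\bar e}=\frac{d^2}{X_\epsilon+X_{\bar e}}\le\frac d{\bar e}\,\delta_{\bar e}.
$$

Together with Eq. (A3) this gives $s^2+D^2\le\delta_{\bar e}^2/r^2$.

Writing $A_\eta=y^2(2\eta)^{-1/2}(X_\eta+\eta)^{-3/2}$ shows that $A_\epsilon\le r^{1/2}A_{\bar e}$. Since $3S+v>4X_{\bar e}$, the first integral in Eq. (A4) is at most

$$
r^{-3/2}K(\bar e)=r^{-9/2}K(\epsilon).
$$

In the second integral, $|\tau|$ increases from $0$ to $t$, and both $|s|$ and $t$ are at most $\epsilon(1-r)$. This integral is therefore at most

$$
\tfrac12(1-r)\,t+\frac{t^2}{8\epsilon}\le\tfrac58(1-r)\,t .
$$

Hence $\frac18(3+5r)\,t\le r^{-9/2}K(\epsilon)$, which completes the proof of Eq. (14). ∎

## References

[1] J. L. Jacobsen and J. Kondev, Nucl. Phys. B **532**, 635 (1998), cond-mat/9804048; J. Kondev and J. L. Jacobsen, Phys. Rev. Lett. **81**, 2922 (1998).

[2] D. Dei Cont and B. Nienhuis, cond-mat/0311244 and cond-mat/0412018.

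[3] J. L. Jacobsen and P. Zinn-Justin, math-ph/0402008.

[4] J. L. Jacobsen and J. Kondev, Phys. Rev. E **69**, 066108 (2004), cond-mat/0209247.

[5] N. Read, in *Proceedings of the Kagomé Workshop*, ed. P. Chandra (NEC Laboratories, Princeton, 1992); J. Kondev and C. L. Henley, Phys. Rev. B **52**, 6628 (1995); Nucl. Phys. B **464**, 540 (1996).

[6] M. Nauenberg and D. J. Scalapino, Phys. Rev. Lett. **44**, 837 (1980); J. L. Cardy and H. W. Hamber, Phys. Rev. Lett. **45**, 499 (1980).

[7] B. Nienhuis, in *Phase Transitions and Critical Phenomena*, Vol. 11, eds. C. Domb and J. L. Lebowitz (Academic, London, 1987); P. Di Francesco, H. Saleur and J.-B. Zuber, J. Stat. Phys. **49**, 57 (1987).

[8] T. Dupic, B. Estienne and Y. Ikhlef, arXiv:1901.02086.

[9] B. Gerganov, A. LeClair and M. Moriconi, Phys. Rev. Lett. **86**, 4753 (2001), hep-th/0011189.

[10] A. W. W. Ludwig and K. J. Wiese, Nucl. Phys. B **661**, 577 (2003), cond-mat/0211531.

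[11] H.-H. Lin, L. Balents and M. P. A. Fisher, Phys. Rev. B **58**, 1794 (1998); R. M. Konik, H. Saleur and A. W. W. Ludwig, cond-mat/0009166.

[12] M. T. Batchelor, H. W. J. Blöte, B. Nienhuis and C. M. Yung, J. Phys. A **29**, L399 (1996). Numerical values are as quoted in Ref. [1].

[13] R. Raghavan, C. L. Henley and S. L. Arouh, J. Stat. Phys. **86**, 517 (1997).
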